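\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frsl}{{\mathfrak{sl}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\frso}{{\mathfrak{so}}}
\newcommand{\frosp}{{\mathfrak{osp}}}
\newcommand{\Cl}{{\mathfrak{Cl}}}
\newcommand{\subo}{_{\bar 0}}
\newcommand{\subuno}{_{\bar 1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\der}{\mathfrak{der}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\charac}{char}

\begin{document}

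\title{Spin modules and simple modular Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Elduque's classification of the
$\bZ_2$-graded Lie algebras and Lie superalgebras made of an
orthogonal Lie algebra and a spin module, including the existence of
his two exceptional superalgebras in characteristics $3$ and $5$. The
Jacobi identity is diagonal on the monomials of the Clifford algebra,
and one formula for its eigenvalues settles all ranks, types and
characteristics $\ne 2$. The identification of the characteristic $5$
superalgebra with a Tits construction is shortened too.
\end{abstract}

\maketitle

\section{Introduction}

The sum $\frso_n\oplus S$ of an orthogonal Lie algebra and a spin or
half-spin module is only rarely a Lie algebra or superalgebra with
$[S,S]\ne 0$. Witt \cite{Witt} obtained $F_4$ and $E_8$ in this way,
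with $n=9$ and $n=16$ (see also \cite{Adams}). Low rank isomorphisms
and triality account for $n=3,4,5,8$. In characteristic $3$ there are
also Brown's Lie algebra \cite{Brown}, with $n=7$, and a Lie
superalgebra with $n=12$ \cite{Eld06}.

Elduque \cite[\S\S 3--4]{Eld07} proved that the list is completed by
two simple Lie superalgebras: $n=11$ in characteristic $5$, and $n=13$
in characteristic $3$. His proof realizes $S$ in an exterior algebra,
computes the brackets of several weight vectors, and then examines the
Jacobi identity on triples of weight vectors, rank by rank, first in
type $B$ and then in type $D$.

Other constructions of these two superalgebras are known. They arise
from Kac's Jordan superalgebra ($n=11$, \cite[\S 5]{Eld07}), from
composition superalgebras ($n=13$, \cite{CE}), from Cartan matrices
\cite{BGL}, and from $E_8$ by semisimplification of tensor categories
\cite{Kannan,EEK}. Each of these routes needs a substantial theory of
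its own, and none is aimed at excluding the other values of $n$.

The purpose of this paper is to prove the whole classification,
existence and nonexistence alike, by one calculation with
anticommuting matrices. If two arguments of the Jacobian of three
spinors are fixed, the resulting operator on $S$ depends linearly on a
skew-adjoint operator of rank at most two. This linear map multiplies
each Clifford monomial by an explicit integer, and the theorem is read
off from these integers. The calculation uses no weights and no model
of $S$, and it is the same for types $B$ and $D$, for algebras and for
superalgebras.

The idea of testing an identity among spinors on Clifford monomials is
the Fierz rearrangement of the physicists. The closest precedent is
its use by Green, Schwarz and Witten \cite[Appendix 6.A]{GSW} to prove
the Jacobi identity of $E_8$. What is added here is that it yields a
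necessary and sufficient condition for every $n$ and either symmetry
of the bracket, and that it needs no denominators other than $2$.
Therefore, unlike arguments by complete reducibility (as in
\cite{FOF}), it detects the exceptional primes.

\smallskip

\emph{The ground field $k$ is algebraically closed, and its
characteristic is not $2$.}

\smallskip

Section 2 constructs the invariant product of two spinors and shows
that it is unique. Section 3 contains the calculation and the
classification. Section 4, on which the classification does not
depend, gives a shorter proof of the remaining theorem of
\cite{Eld07}, which relates the case $n=11$ to Kac's Jordan
superalgebra.

\bigskip

\section{Spin modules}

Let $n\geq 3$ and $N=\{1,\ldots,n\}$, and let $\Cl$ be the Clifford
algebra on anticommuting generators $e_1,\ldots,e_n$ with $e_i^2=1$.
For $I=\{i_1<\cdots<i_r\}\subseteq N$ put $e_I=e_{i_1}\cdots e_{i_r}$.
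The letter $I$ will stand for subsets of even size, and $P,Q$ for
\emph{pairs}, that is, subsets of size two. The $e_I$ form a basis of
the even Clifford algebra $\Cl\subo$. The $e_P$ generate $\Cl\subo$,
and their span, with the commutator, is the Lie algebra $\frso_n$. The
defining relations give
\begin{equation}\label{eq:signs}
e_P^2=-1,\qquad e_Pe_I=\pm e_{P\triangle I},\qquad
e_Pe_Ie_P^{-1}=(-1)^{\lvert P\cap I\rvert}e_I,
\end{equation}
where $\triangle$ is the symmetric difference.

Recall the structure of $\Cl\subo$ \cite[\S 8]{KMRT}. With
$d=2^{\lfloor (n-1)/2\rfloor}$, it is isomorphic to $\Mat_d(k)$ if $n$
is odd. If $n$ is even it is isomorphic to
$\Mat_d(k)\times\Mat_d(k)$, and its center is $k1+ke_N$. Let $S$ be a
simple $\Cl\subo$-module. As a module for $\frso_n$, this is the spin
module if $n$ is odd, and one of the two half-spin modules if $n$ is
even. (Conjugation by $e_1$ preserves $\frso_n$ and exchanges the two,
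so the choice is immaterial.) The operator induced by $e_I$ on $S$ is
denoted by $e_I$ too. These operators are invertible and span
$\End_k(S)$; in particular, $S$ is irreducible for $\frso_n$.

For $n\not\equiv 2\pmod 4$, put
\[
\varepsilon=\begin{cases} 1&\text{if $n\equiv 0,1,7\pmod 8$,}\\
 -1&\text{if $n\equiv 3,4,5\pmod 8$.}\end{cases}
\]
The following lemma and the count that proves it are classical
(compare \cite[\S 8]{KMRT}).

\begin{lemma}\label{le:form}
If $n\not\equiv 2\pmod 4$, there is a nondegenerate bilinear form $b$
on $S$ with
\[
b(t,s)=\varepsilon\, b(s,t),\qquad
b(e_Is,t)=(-1)^{\lvert I\rvert/2}\,b(s,e_It).
\]
\end{lemma}

\begin{proof}
The antiautomorphism of $\Cl$ that fixes every $e_i$ sends $e_I$ to
$(-1)^{\lvert I\rvert/2}e_I$. It fixes the center of $\Cl\subo$, so it
induces an involution on each simple factor. By the Skolem--Noether
theorem, this involution is the adjoint relative to a nondegenerate
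form, either symmetric ($\eta=1$) or skew-symmetric ($\eta=-1$). Its
eigenspaces for $1$ and $-1$ have dimensions $d(d+\eta)/2$ and
$d(d-\eta)/2$, whose difference is $\eta d$. The sum of these integers
over the simple factors is
\[
\sum_j(-1)^j\binom{n}{2j}=\operatorname{Re}\bigl((1+\sqrt{-1})^n\bigr)
 =2^{n/2}\cos\frac{n\pi}{4},
\]
which is nonzero and has sign $\varepsilon$. As there are at most two
factors, $\eta=\varepsilon$ for each of them.
\end{proof}

\begin{proposition}\label{pr:product}
If $n\equiv 2\pmod 4$, every $\frso_n$-invariant bilinear map
$S\times S\rightarrow\frso_n$ is zero. Otherwise, these maps are the
scalar multiples of the nonzero map
\begin{equation}\label{eq:product}
[s,t]=\sum_P b(e_Ps,t)\,e_P,
\end{equation}
which satisfies $[t,s]=-\varepsilon[s,t]$.
\end{proposition}

\begin{proof}
Let $\beta$ be invariant: $[x,\beta(s,t)]=\beta(xs,t)+\beta(s,xt)$ for
$x\in\frso_n$. Applying this twice with $x=e_Q$, and using $e_Q^2=-1$,
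we get
\begin{equation}\label{eq:group}
e_Q\,\beta(s,t)\,e_Q^{-1}=\beta(e_Qs,e_Qt).
\end{equation}
If $n\equiv 2\pmod 4$, the central element $e_N$ is a product of
elements $e_Q$, and it acts on $S$ as a scalar with square $-1$. Then
\eqref{eq:group} gives $\beta=-\beta$, so $\beta=0$.

Let now $n\not\equiv 2\pmod 4$. The form $\langle .,.\rangle$ on
$\frso_n$ with orthonormal basis $\{e_P\}$ is invariant, being a
multiple of the trace form of the natural module. Since $b$ is
invariant and $\langle x,[s,t]\rangle=b(xs,t)$, the map
\eqref{eq:product} is invariant and nonzero. Its symmetry follows from
$b(e_Pt,s)=-b(t,e_Ps)=-\varepsilon b(e_Ps,t)$.

For uniqueness, write $\beta(s,t)=\sum_Pb(e_PX_Ps,t)e_P$ with
$X_P\in\End_k(S)$. The adjoint of $e_Q$ is $e_Q^{-1}$, so comparing
the coefficients of $e_P$ in \eqref{eq:group} gives
$X_P=e_Q^{-1}X_Pe_Q$ for all $Q$. Hence $X_P$ is a scalar. After
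subtracting a multiple of \eqref{eq:product}, we may assume that
$X_P=0$ for one pair $P$. The values of $\beta$ then span an ideal of
$\frso_n$ on which the $e_P$-coordinate vanishes. If
$\lvert P\cap Q\rvert=1$, the $e_P$-coordinate of
$[e_{P\triangle Q},x]$ is $\pm2$ times the $e_Q$-coordinate of $x$, so
the $e_Q$-coordinate vanishes on the ideal as well. Every pair is
reached from $P$ in at most two such steps, and thus $\beta=0$.
\end{proof}

\bigskip

\section{Types $B$ and $D$}

Consider the $\bZ_2$-graded algebra $\frg$ with $\frg\subo=\frso_n$
and $\frg\subuno=S$, where $\frso_n$ keeps its bracket,
$[x,s]=-[s,x]=xs$ for $x\in\frso_n$ and $s\in S$, and odd elements are
multiplied by a nonzero invariant map $S\times S\rightarrow\frso_n$.
Proposition \ref{pr:product} forces $n\not\equiv 2\pmod 4$ and, after
rescaling $S$, the map is \eqref{eq:product}. So $\frg$ is determined
by $n$ up to isomorphism. For $n=2l+1$ and $n=2l$ it is the algebra of
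\cite[\S 3]{Eld07} and of \cite[\S 4]{Eld07}, respectively.

The instances of the Jacobi identity with an even argument hold by
construction. Hence $\frg$ is a Lie algebra (respectively, a Lie
superalgebra) if and only if $\varepsilon=1$ (respectively,
$\varepsilon=-1$) and
\[
J(s,t,u)=[s,t]u+[t,u]s+[u,s]t
\]
vanishes for all $s,t,u\in S$. The axiom $[s,s]s=0$, which is usually
added for superalgebras in characteristic $3$, is then automatic:
$e_P\bigl([s,s]s\bigr)=J(e_Ps,s,s)$ by invariance, and $e_P$ is
invertible.

\begin{proposition}\label{pr:Jacobi}
Let $n\not\equiv 2\pmod 4$. Then $J=0$ if and only if the integers
\begin{equation}\label{eq:cr}
c_r=(n-2r)^2-n-\varepsilon d\,(\delta_{r,2}+\delta_{r,n-2}),
\qquad r=2,6,10,\ldots,\quad r\leq n,
\end{equation}
are all zero in $k$.
\end{proposition}

\begin{proof}
For $s,t\in S$, let $A=A_{s,t}$ be the operator $b(s,.)t$ minus its
adjoint:
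\[
Au=b(s,u)t-\varepsilon b(t,u)s.
\]
The operators $b(s,.)t$ span $\End_k(S)$, so the $A_{s,t}$ span the
space of skew-adjoint operators. By Lemma \ref{le:form}, this space is
also spanned by the $e_I$ with $\lvert I\rvert\equiv 2\pmod 4$. The
same lemma gives, with $\tr$ the trace on $S$,
\[
\begin{split}
\tr(e_PA)&=b(s,e_Pt)-\varepsilon b(t,e_Ps)=-2b(e_Ps,t),\\
\varepsilon\, e_PAe_Pu&=b(e_Pu,s)\,e_Pt+b(e_Pt,u)\,e_Ps.
\end{split}
\]
By \eqref{eq:product}, this means that $\sum_P\tr(e_PA)e_P=-2[s,t]$
and $\varepsilon\sum_Pe_PAe_Pu=[u,s]t+[t,u]s$. Therefore
\[
2J(s,t,u)=\Theta(A_{s,t})u,\quad\text{where}\quad
\Theta(A)=2\varepsilon\sum_Pe_PAe_P-\sum_P\tr(e_PA)e_P .
\]
Since $\Theta$ is linear, $J=0$ if and only if $\Theta(e_I)=0$ whenever
$r=\lvert I\rvert\equiv 2\pmod 4$.

Exactly $r(n-r)$ pairs meet $I$ in one point, so \eqref{eq:signs}
gives
\[
2\sum_Pe_Pe_Ie_P=-\bigl(n(n-1)-4r(n-r)\bigr)e_I
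 =-\bigl((n-2r)^2-n\bigr)e_I.
\]
If $P\triangle I\ne\emptyset,N$, some pair $Q$ meets $P\triangle I$ in
one point. Then $e_Q$ conjugates $e_Pe_I$ to its negative, and
$\tr(e_Pe_I)=0$. Otherwise $P=I$, or else $n$ is even and
$P=N\setminus I$. In both cases $e_Pe_I$ is central in $\Cl\subo$, so
$e_I=\lambda e_P$ on $S$ for a scalar $\lambda$, and
$-\tr(e_Pe_I)e_P=d\lambda e_P=de_I$. Altogether,
\[
\Theta(e_I)=-\varepsilon c_r\,e_I,
\]
and $e_I\ne 0$ on $S$.
\end{proof}

\begin{theorem}[Elduque]\label{th:main}
Let $\frg=\frso_n\oplus S$, $n\geq 3$, be as above.
\begin{enumerate}
\item[\textup{(i)}] $\frg$ is a Lie algebra in the following cases,
and in no others:
\begin{itemize}
\item $n=7$ and $\charac k=3$, where it is Brown's simple Lie algebra
of dimension $29$;
\item $n=8$, $9$ or $16$, where it is the simple Lie algebra of type
$B_4$, $F_4$ or $E_8$, respectively.
\end{itemize}
\item[\textup{(ii)}] $\frg$ is a Lie superalgebra in the following
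cases, and in no others:
\begin{itemize}
\item $n=3$, $4$ or $5$, where it is $\frosp(1,2)$,
$\frosp(1,2)\oplus\frsl_2$ or $\frosp(1,4)$, respectively;
\item $n=11$ and $\charac k=5$;
\item $n=12$ and $\charac k=3$, where it is the superalgebra of
\cite[Theorem 3.2(v)]{Eld06};
\item $n=13$ and $\charac k=3$.
\end{itemize}
These superalgebras are simple, except for $n=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n\geq 15$ and $n\ne 16$, the last term of \eqref{eq:cr} is absent
for $r=6,10,14$, and
\[
c_6-2c_{10}+c_{14}=(n-12)^2-2(n-20)^2+(n-28)^2=128.
\]
This is not zero in $k$, so $J\ne 0$. For the other
$n\not\equiv 2\pmod 4$, the integers \eqref{eq:cr} are:
\[
\begin{array}{c|rrrrrrrrrr}
n&3&4&5&7&8&9&11&12&13&16\\
\varepsilon d&-2&-2&-4&8&8&16&-32&-32&-64&128\\ \hline
c_2&0&0&0&-6&0&0&70&84&132&0\\
c_6&&&&18&0&0&-10&-12&-12&0\\
c_{10}&&&&&&&70&84&36&0\\
c_{14}&&&&&&&&&&0\\ \hline
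\gcd&0&0&0&6&0&0&10&12&12&0
\end{array}
\]
By Proposition \ref{pr:Jacobi}, $J=0$ exactly when the entry in the
last row is zero in $k$. Together with the sign $\varepsilon$, this
gives both lists.

For $n\ne 4$ the Lie algebra $\frso_n$ is simple, and $S$ is
irreducible, so a nonzero graded ideal of $\frg$ contains $\frso_n$ or
$S$. It then contains both, because $[\frso_n,S]=S$ and $[S,S]\ne 0$.

It remains to attach the names. Since $\frg$ is determined by $n$, it
suffices, as in \cite{Eld07}, to recall that each algebra named has
even part $\frso_n$, odd part $S$ and nonzero odd product. For
$n=3,4,5$ this comes from $\frso_3\cong\frsp_2$,
$\frso_4\cong\frsp_2\oplus\frsl_2$ and $\frso_5\cong\frsp_4$, under
which $S$ is the natural symplectic module. For $n=8$ it is the
decomposition $\frso_9=\frso_8\oplus k^8$, twisted by triality. For
$F_4$ and $E_8$ it is the grading in which a root space is even or odd
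according as the standard coordinates of the root are integers or not
(see \cite{Witt,Adams}). For $n=7$ and $n=12$ see \cite{Brown} and
\cite[Theorem 3.2(v)]{Eld06}.
\end{proof}

\begin{remark}
For $n=11$ and $n=13$, \eqref{eq:cr} gives $c_6-c_{10}=16(n-16)$. So
these two superalgebras occur just where $n$ becomes equal, in $k$, to
the value $16$ of $E_8$: $11=16-5$ and $13=16-3$.
\end{remark}

\bigskip

\section{The Tits construction in characteristic $5$}

In this section $\charac k=5$. We first recall the objects involved,
with the normalizations of \cite[\S 5]{Eld07}.

Let $U$ be a plane with a nonzero alternating form $(.\vert .)$. The
Kaplansky superalgebra $K=kf\oplus U$ has even part $kf$ and products
$f^2=f$, $fu=uf=\frac12u$, $uv=(u\vert v)f$, for $u,v\in U$. Extend
the form by $(f\vert f)=\frac12$ and $(f\vert U)=(U\vert f)=0$. By
\cite{BE}, Kac's Jordan superalgebra is $\cJ=k1\oplus(K\otimes K)$,
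with unit $1$ and
\begin{equation}\label{eq:Kac}
(y_1\otimes y_2)(z_1\otimes z_2)=(-1)^{\bar y_2\bar z_1}
\bigl(y_1z_1\otimes y_2z_2-\tfrac34(y_1\vert z_1)(y_2\vert z_2)1\bigr)
\end{equation}
for homogeneous elements, and
$\der\cJ=[L_\cJ,L_\cJ]\cong\frosp(1,2)\oplus\frosp(1,2)$. Here bars
denote parities and $L$ denotes left multiplication. For
$y,z\in K\otimes K$ write $yz=\mu(y,z)1+y*z$, with $\mu(y,z)\in k$ and
$y*z\in K\otimes K$.

Let $\cC$ be the Cayley algebra, $q$ its norm,
$q(a,c)=q(a+c)-q(a)-q(c)$, and $\cC^0$ the subspace orthogonal to $1$.
For $a,c\in\cC^0$ one has $L_a^2=-q(a)\id$ and $ac+ca=-q(a,c)1$, and
$D_{a,c}$ denotes the standard inner derivation; also,
$\dim\der\cC=14$ \cite[Chapter III]{Schafer}. The Tits construction is
\[
\cT=\der\cC\oplus\bigl(\cC^0\otimes(K\otimes K)\bigr)\oplus\der\cJ,
\]
where the outer summands are commuting subalgebras that act naturally
on the middle one, and
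\[
[a\otimes y,c\otimes z]=\mu(y,z)D_{a,c}+[a,c]\otimes y*z
 -2q(a,c)[L_y,L_z].
\]
As in \cite{Eld07}, we take as known that $\cT$ is a Lie superalgebra.
This follows from \cite{BETits} and McCrimmon's theorem that, in
characteristic $5$, the Grassmann envelope of $\cJ$ satisfies the
Cayley--Hamilton equation of degree $3$ (\cite{McC}; see also
\cite{EEK}).

The Clifford module in the next proof is essentially the one used by
Elduque. The saving is that a dimension count replaces his computation
of the brackets inside $\cT\subo$.

\begin{theorem}[Elduque]
The even part of $\cT$ is isomorphic to $\frso_{11}$, and the odd part
is its spin module. Thus $\cT$ is the superalgebra of Theorem
\ref{th:main} with $n=11$.
\end{theorem}

\begin{proof}
Put $h=f\otimes f$, $W=U\otimes U$ and
$X=\cJ\subuno=(U\otimes f)\oplus(f\otimes U)$. By \eqref{eq:Kac},
$hw=\frac14w$ and $hx=\frac12x$ for $w\in W$ and $x\in X$, and
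\[
\begin{split}
(u_1\otimes u_2)(v\otimes f)&=-\tfrac12(u_1\vert v)\,f\otimes u_2,\\
(u_1\otimes u_2)(f\otimes v)&=\tfrac12(u_2\vert v)\,u_1\otimes f.
\end{split}
\]
Since $(u\vert u')v+(u'\vert v)u+(v\vert u)u'=0$ in the plane $U$, it
follows that, on $X$,
\begin{equation}\label{eq:W}
L_{u_1\otimes u_2}L_{v_1\otimes v_2}+L_{v_1\otimes v_2}L_{u_1\otimes u_2}
 =\tfrac14(u_1\vert v_1)(u_2\vert v_2)\,\id .
\end{equation}
The right hand side defines a nondegenerate symmetric form on $W$.

For $x\in X$ let $\partial_x=8[L_x,L_h]\in(\der\cJ)\subuno$. Then, for
$w\in W$,
\[
\partial_x(w)=-2wx,\qquad \partial_{wx}=2[L_w,L_x].
\]
The first equation comes from the action of $h$, and the second from
the Jordan identity $[L_{hw},L_x]+[L_{wx},L_h]+[L_{xh},L_w]=0$. By the
first equation and \eqref{eq:W}, the map $x\mapsto\partial_x$ is
injective, so it is a bijection onto the four dimensional space
$(\der\cJ)\subuno$. Writing $1\otimes x$ for $\partial_x$, we identify
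$\cT\subuno$ with $\cC\otimes X$. For $a,c\in\cC^0$,
\[
\begin{split}
[a\otimes w,c\otimes x]&=\bigl([a,c]-q(a,c)1\bigr)\otimes wx
 =2ac\otimes wx,\\
[a\otimes w,1\otimes x]&=-a\otimes\partial_x(w)=2a\otimes wx.
\end{split}
\]
That is, $a\otimes w$ acts on $\cT\subuno$ as $2L_a\otimes L_w$.

Choose orthogonal bases $a_1,\ldots,a_7$ of $\cC^0$ and
$w_8,\ldots,w_{11}$ of $W$ with $L_{a_i}^2=\id$ on $\cC$ and
$L_{w_j}^2=-\id$ on $X$. Let $\theta$ be $\id$ on $U\otimes f$ and
$-\id$ on $f\otimes U$; it anticommutes with every $L_w$. The
operators
\[
e_i=L_{a_i}\otimes\theta\quad(1\leq i\leq 7),\qquad
e_j=\id\otimes\theta L_{w_j}\quad(8\leq j\leq 11)
\]
anticommute and have square $\id$. They make the $32$ dimensional
space $\cT\subuno$ a module for $\Cl\subo\cong\Mat_{32}(k)$, which must
be the spin module.

The image of $\cT\subo$ in $\End_k(\cT\subuno)$ is a Lie algebra
containing $e_ie_j=L_{a_i}\otimes L_{w_j}$ for $i\leq 7<j$. The
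commutators of these elements give the remaining $e_P$, so the image
contains $\frso_{11}$. But
\[
\dim\cT\subo=14+7\cdot5+6=55=\dim\frso_{11},
\]
so $\cT\subo$ is mapped isomorphically onto $\frso_{11}$. Finally, the
product of odd elements is nonzero, as it is so already in $\der\cJ$.
\end{proof}

\end{document}
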